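\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newenvironment{property}[1]{\begin{trivlist}\item[]\textbf{Property #1.}}{\end{trivlist}}
\numberwithin{equation}{section}

\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\kk{\Bbbk}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\lk{\operatorname{lk}}
\def\Vol{\operatorname{Vol}}
\def\Sym{\operatorname{Sym}}
\def\Cat{\mathrm{Cat}}

\begin{document}
\title{Lower bounds for centrally symmetric spheres: the middle degree}
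\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley proved that the cross-polytope has the smallest $g$-vector of any centrally symmetric simplicial $d$-polytope. Whether the same is true among centrally symmetric spheres is an open problem, which has been resolved for the entries $g_1$ and $g_2$. This paper concerns the opposite end of the $g$-vector, where $d=2k$ and the conjectured minimum of $g_k$ is the Catalan number $\Cat_k$. We prove that every centrally symmetric mod $2$ homology sphere of dimension $2k-1$ has $g_k\geq \Cat_k/(k^2+k)$. This falls short of the conjecture by a quadratic factor, and shows that the minimum of $g_k$ is $4^k$ up to a polynomial factor. The proof bounds the amount by which a Lefschetz-type property can fail at a non-generic point, using a vector bundle on a line through that point.
\end{abstract}

\setcounter{tocdepth}{2}
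\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\Delta$ be a simplicial sphere of dimension $d-1$, and write $g_0,g_1,\dots,g_{\lfloor d/2\rfloor}$ for its $g$-numbers. (Section \ref{face-sect} recalls the definitions.) These integers determine the face numbers of $\Delta$. They are nonnegative by the $g$-theorem for spheres \cite{Adi,APP,PP}, and one expects them to be large when $\Delta$ has a free involution.

Stanley \cite{St87} confirmed this for boundaries of centrally symmetric polytopes. He computed the trace of the involution on an Artinian reduction of the face ring, and compared consecutive degrees by means of a Lefschetz element which commutes with the involution. The first step works for all spheres. For the second, the Lefschetz theorems now available for spheres require generic parameters, and a symmetric choice of parameters is not generic. There is also a more basic difficulty with the anisotropy method of \cite{PP}, which works in characteristic two. In that characteristic, a symmetric Artinian reduction for the cross-polytope is $\kk[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$, and this ring has no Lefschetz element when $d\geq3$.

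We therefore do not try to prove a Lefschetz theorem at a symmetric point. We attach to each sphere of dimension $2k-1$ a chain complex, depending linearly on some parameters, whose homology at a generic point has dimension $g_k$. At a symmetric point, Smith theory forces the homology to be large. Our main task is to show that at any point in general position, the homology exceeds its generic dimension by at most a polynomial factor.

Sections \ref{face-sect} and \ref{prop-sect} give the background needed to state our results, which appear in Section \ref{summary-sect}.

\subsection{Face numbers of spheres}\label{face-sect}

The following conventions are in force throughout.
\begin{itemize}
\item Simplicial complexes are finite and contain the empty face. We write $|\sigma|$ for the number of vertices of a face $\sigma$, and $f_{j-1}$ for the number of faces with $|\sigma|=j$.
\item A \emph{homology $(d-1)$-sphere} is a simplicial complex of dimension $d-1$ in which the link $\lk\sigma$ of every face $\sigma$, including $\sigma=\varnothing$, has the $\FF_2$-homology of a sphere of dimension $d-1-|\sigma|$. Every triangulated sphere is an example.
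\item Such a complex is \emph{centrally symmetric} if it has a simplicial involution $*$ with $\sigma^*\neq\sigma$ for all nonempty faces $\sigma$.
\item We write $\Cat_k=\binom{2k}{k}-\binom{2k}{k-1}=\frac{1}{2k+1}\binom{2k+1}{k}$ for the Catalan number.
\end{itemize}
The $h$-numbers of a homology $(d-1)$-sphere are defined by $\sum_i h_it^i=\sum_j f_{j-1}t^j(1-t)^{d-j}$. They satisfy the Dehn--Sommerville relations $h_i=h_{d-i}$; see \cite{St96}. We set $g_i=h_i-h_{i-1}$ for all $0\leq i\leq d+1$, so that
\begin{equation}\label{g-eq}
g_i=\sum_{j=0}^{i}(-1)^{i-j}\binom{d+1-j}{i-j}f_{j-1}
\qquad\text{and}\qquad g_{d+1-i}=-g_i.
\end{equation}

\subsection{Lower bound properties}\label{prop-sect}

Consider two properties of a centrally symmetric homology $(d-1)$-sphere. Both hold with equality for the boundary of the cross-polytope.

\begin{property}{A}
One has $h_i\geq\binom di$ for $0\leq i\leq d$.
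\end{property}

\begin{property}{B}
One has $g_i\geq\binom di-\binom d{i-1}$ for $1\leq i\leq d/2$.
\end{property}

Stanley \cite{St87} proved that Property A always holds, and that Property B holds for boundaries of centrally symmetric simplicial polytopes. The natural extension of his theorem is the following statement; the survey \cite{Nov} describes this circle of problems.

\begin{conj}\label{main-conj}
Property B holds for all centrally symmetric homology spheres.
\end{conj}

The case $i=1$ says only that there are at least $2d$ vertices. The case $i=2$ was conjectured for spheres and pseudomanifolds by Klee, Nevo, Novik, and Zheng \cite{KNNZ}. It was proved by Cruickshank, Jackson, and Tanigawa \cite{CJT} using the rigidity of symmetric frameworks, and Shi and Wang \cite{SW} have since described the cases of equality. We know of no published result which gives a bound of the conjectured size for any $i\geq3$.

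We focus on the \emph{middle degree}, in which $d=2k$ and $i=k$, so that Property B reads $g_k\geq\Cat_k$. The Macaulay inequalities in the $g$-theorem bound $g_i$ from below in terms of $g_{i+1}$, but not conversely. A lower bound in the middle degree thus cannot be obtained from them by way of bounds in smaller degrees.

\subsection{Outline of main results}\label{summary-sect}

Our principal result is this inequality.

\begin{theorem}\label{main-thm}
If $k\geq 1$ and $\Delta$ is a centrally symmetric homology $(2k-1)$-sphere, then
\[ g_k(\Delta)\ \geq\ \frac{1}{2k^2(k+1)+1}\binom{2k+1}{k}\ \geq\ \frac{\Cat_k}{k(k+1)}.\]
\end{theorem}

There is no hypothesis on the number of vertices or on realizability. Since the cross-polytope has $g_k=\Cat_k$, the theorem determines the exponential growth rate of the minimum.

\begin{corollary}
If $m_k$ is the least value of $g_k$ among centrally symmetric $(2k-1)$-spheres, then $\Cat_k/(k^2+k)\leq m_k\leq\Cat_k$. In particular, $\lim_{k\to\infty}m_k^{1/k}=4$.
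\end{corollary}

We do not prove Conjecture \ref{main-conj}. The factor $k(k+1)$ is lost in a single step, Lemma \ref{surj-lem}, and the remark which ends Section \ref{bound-sect} states the improvement of that lemma which would remove it.

Section \ref{moment-sect} defines our chain complex and shows that its top homology vanishes generically. This part adapts known anisotropy arguments. Section \ref{line-sect} contains the main new step, Theorem \ref{corank-thm}, which bounds the homology at every point in general position and does not involve any symmetry. In Section \ref{inv-sect} we combine that theorem with a Smith inequality to prove Theorem \ref{main-thm}. We also note there how the middle degree controls the other degrees.

\section{Computations on the moment curve}\label{moment-sect}

In Sections \ref{moment-sect} and \ref{line-sect} we fix an integer $k\geq1$ and a homology $(2k-1)$-sphere $\Delta$ with vertex set $V$, and we write $g_k=g_k(\Delta)$.

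\subsection{A complex attached to linear forms}

\begin{notation}
Let $(c_v)_{v\in V}$ be indeterminates and let $\kk$ be an algebraic closure of $\FF_2(c_v:v\in V)$. Let $S=\kk[z_0,\dots,z_k]$ with its usual grading. For $t\in\kk$, put $\gamma(t)=\sum_{j=0}^kt^jz_j\in S_1$. All of our complexes are defined in characteristic two, so no signs appear.
\end{notation}

Given a tuple $a=(a_v)_{v\in V}$ of linear forms in $S$, define a chain complex $C(\Delta,a)$ by
\[ C_j=\bigoplus_{\sigma\in\Delta,\ |\sigma|=j}S_{k+1-j}\cdot[\sigma]
\qquad\text{and}\qquad
\partial\bigl(p\cdot[\sigma]\bigr)=\sum_{v\in\sigma}a_vp\cdot[\sigma\setminus v].\]
Its terms vanish unless $0\leq j\leq k+1$. Write $H_j(\Delta,a)$ for its homology. This complex is dual to a strand of the Cartan complex of the exterior face ring of $\Delta$ (see \cite{ArH}), and its top differential generalizes Kalai's hyperconnectivity matrix \cite{Kal}.

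\begin{lemma}\label{euler-lem}
One has $\sum_j(-1)^j\dim C_j=(-1)^kg_k$ and $\sum_j(-1)^jj\dim C_j=0$.
\end{lemma}

\begin{proof}
Since $\dim C_j=\binom{2k+1-j}{k+1-j}f_{j-1}$, the first sum equals $(-1)^{k+1}g_{k+1}=(-1)^kg_k$ by \eqref{g-eq}. Counting pairs $v\in\sigma$ shows that the second sum is
\[ \sum_{v\in V}\ \sum_{\tau\in\lk v,\ |\tau|\leq k}(-1)^{|\tau|+1}\binom{2k-|\tau|}{k-|\tau|}=(-1)^{k+1}\sum_{v\in V}g_k(\lk v).\]
Each link is a homology $(2k-2)$-sphere, so $g_k(\lk v)=-g_k(\lk v)$ by \eqref{g-eq}.
\end{proof}

\subsection{Vanishing in the top degree}

The next proposition is a form of anisotropy on the moment curve, and we claim no originality for it. The use of derivations is due to Papadakis and Petrotou \cite{PP}; see also \cite{APP,KX}. Equation \eqref{pr-eq} is the Parseval--Rayleigh identity, and versions of the argument on the moment curve appear in \cite{AHKKS,AH}. We include a proof of the exact statement that we need.

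\begin{proposition}\label{aniso-prop}
Let $\Sigma$ be a homology $(2k-2)$-sphere whose vertices lie in $V$. Suppose $w$ is a $\kk$-valued function on the $k$-element faces of $\Sigma$ such that
\begin{equation}\label{moment-eq}
\sum_{x\in\lk_\Sigma\tau}w(\tau\cup x)\,c_x^{\,j}=0
\end{equation}
for all $0\leq j\leq k$ and all $\tau\in\Sigma$ with $|\tau|=k-1$, where $x$ runs over vertices. Then $w=0$.
\end{proposition}

\begin{proof}
The equations are linear with coefficients in $K=\FF_2(c_v:v\in V)$, so we may assume that $w$ takes values in $K$. Let $R=K[\Sigma]$ be the face ring, with one variable $y_v$ for each vertex, and put $y_\sigma=\prod_{v\in\sigma}y_v$. Define $\theta_j=\sum_vc_v^{\,j}y_v$, and let $D(\sigma)$ be the Vandermonde determinant of the elements $c_v$ for $v\in\sigma$.

The forms $\theta_0,\dots,\theta_{2k-2}$ are a linear system of parameters for $R$. The quotient $A$ of $R$ by these forms is a Poincar\'e duality algebra with socle degree $2k-1$, and there is an isomorphism $\Vol:A_{2k-1}\to K$ with $\Vol(y_F)=1/D(F)$ for every facet $F$; see \cite[Lemma 2.3]{AH} or \cite{St96}. Set $\ell=\theta_{2k-1}$.

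We first construct from $w$ a linear functional on $(A/\ell A)_k$. Let $P$ be the space of polynomials in one variable of degree at most $2k-1$, acting on $R$ by $p\mapsto\sum_vp(c_v)y_v$. For a face $\sigma$, let $P_\sigma\subset P$ consist of the polynomials that vanish at $c_v$ for all $v\in\sigma$. Filter $R$ by the ideals $(y_\sigma:|\sigma|\geq r)$. The successive quotients are direct sums of modules $y_\sigma K[y_v:v\in\sigma]$. As evaluation $P\to K^\sigma$ is surjective, the Koszul homology of $P$ on such a module in internal degree $k$ is $\bigwedge^{k-|\sigma|}P_\sigma$, concentrated in homological degree $k-|\sigma|$. The spectral sequence of the filtration therefore reduces to a single complex. Its zeroth homology presents $(A/\ell A)_k$ by the generators $y_\sigma$ with $|\sigma|=k$ and the relations
\[ \sum_{x\in\lk_\Sigma\tau}p(c_x)\,y_{\tau\cup x}=0\qquad\text{for $|\tau|=k-1$ and $p\in P_\tau$.}\]
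Each $p\in P_\tau$ has the form $p(t)=\tilde p(t)\prod_{v\in\tau}(t-c_v)$ with $\deg\tilde p\leq k$, and then $p(c_x)/D(\tau\cup x)=\tilde p(c_x)/D(\tau)$. By \eqref{moment-eq}, the rule $\omega(y_\sigma)=w(\sigma)/D(\sigma)$ thus defines a functional $\omega$ on $A_k$ which vanishes on $\ell A_{k-1}$. Duality gives a polynomial $u$ of degree $k-1$ with $\omega(G)=\Vol(uG)$ for all $G\in A_k$. In particular $\Vol(\ell u^2)=\omega(\ell u)=0$.

Next, for a polynomial $H=\sum_\alpha H_\alpha y^\alpha$ of degree $4k-2$, define $E(H)=\sum_\beta H_{2\beta}\Vol(y^\beta)^2$. The map $E$ is $K$-linear and kills each monomial whose support is not a face. Since squaring is additive, we have
\begin{equation}\label{sq-eq}
E(G^2H)=\sum_\beta H_{2\beta}\Vol(Gy^\beta)^2
\end{equation}
whenever $G$ and $H$ are homogeneous and $G^2H$ has degree $4k-2$. We claim that
\begin{equation}\label{pr-eq}
\Vol(G)=E(G\,\theta_0\theta_1\cdots\theta_{2k-2})\qquad\text{for all $G$ of degree $2k-1$.}
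\end{equation}
The right side vanishes on the Stanley--Reisner ideal, and by \eqref{sq-eq} it vanishes when $G$ is a multiple of one of $\theta_0,\dots,\theta_{2k-2}$. It therefore suffices to check \eqref{pr-eq} when $G=y_F$ for a facet $F$. In that case the only monomial with even exponents in the product is $y_F^2$. Its coefficient is a permanent, which equals $D(F)$ in characteristic two. The right side is then $D(F)\Vol(y_F)^2=\Vol(y_F)$, as claimed.

Apply \eqref{pr-eq} to $G=\ell u^2$, and let $H=\theta_0\theta_1\cdots\theta_{2k-1}$. By \eqref{sq-eq} we obtain
\begin{equation}\label{zero-eq}
\sum_{|\beta|=k}H_{2\beta}\,\omega(y^\beta)^2=0.
\end{equation}
Fix a face $\sigma$ with $|\sigma|=k$ and let $\partial_\sigma=\prod_{v\in\sigma}\partial/\partial c_v$. This operator commutes with multiplication by squares in $K$. The coefficient $H_{2\beta}$ involves only those $c_v$ with $\beta_v>0$, so $\partial_\sigma H_{2\beta}=0$ unless $y^\beta=y_\sigma$. For that $\beta$ we have $H_{2\beta}=\sum_\phi\prod_jc_{\phi(j)}^{\,j}$, where $\phi$ runs over the two-to-one maps $\{0,1,\dots,2k-1\}\to\sigma$. A term survives $\partial_\sigma$ exactly when each fiber of $\phi$ consists of one even and one odd number. Summing the surviving terms gives the square of the permanent of $(c_v^{2i})_{v\in\sigma,\,0\leq i<k}$, which is $D(\sigma)^4$. Applying $\partial_\sigma$ to \eqref{zero-eq} thus yields $D(\sigma)^4\omega(y_\sigma)^2=0$, so $w(\sigma)=0$.
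\end{proof}

We record two consequences for $\Delta$.

\begin{corollary}\label{generic-cor}
There is a nonempty Zariski open set of tuples $b\in S_1^V$ with $H_{k+1}(\Delta,b)=0$.
\end{corollary}

\begin{proof}
Injectivity of the top differential is an open condition, so it is enough to treat the tuple $b_v=\gamma(c_v)$. If $\sum_\rho w(\rho)[\rho]\in C_{k+1}$ is a cycle, then for each vertex $v$ the function $\sigma\mapsto w(\sigma\cup v)$ on the $k$-element faces of $\lk v$ satisfies \eqref{moment-eq}. Hence $w=0$.
\end{proof}

The second consequence is a variant of the Gr\"unbaum--Kalai--Sarkaria inequality \cite{Adi}.

\begin{corollary}\label{degree-cor}
Let $Y$ be a nonempty set of $(k+1)$-element faces of $\Delta$. Then some $k$-element face is contained in at least one and at most $k(k+1)$ members of $Y$.
\end{corollary}

\begin{proof}
Choose a vertex $v$ of a member of $Y$. Let $Y_v=\{\rho\setminus v:v\in\rho\in Y\}$, and let $Z$ be the set of $(k-1)$-element subsets of members of $Y_v$. For functions $w$ supported on $Y_v$, the system \eqref{moment-eq} for $\lk v$ consists of $(k+1)|Z|$ equations and has no nonzero solution. Therefore $|Y_v|\leq(k+1)|Z|$. Each member of $Y_v$ contains $k$ members of $Z$, so some $\tau\in Z$ lies in at most $k(k+1)$ members of $Y_v$. The face $\tau\cup v$ has the required property.
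\end{proof}

\section{Reduction to a sheaf on the projective line}\label{line-sect}

Call a tuple $a\in S_1^V$ \emph{admissible} if the forms $(a_v)_{v\in\rho}$ are linearly independent for every face $\rho\in\Delta$ with $|\rho|\leq k+1$. Nothing is required of vertices that do not lie in a common face; in particular, they may carry the same form. We fix an admissible tuple $a$ for the rest of this section. To bound its homology, we join $a$ to a generic tuple by a line. We use standard facts about coherent cohomology, for which see \cite{Har}.

\subsection{Facts about pencils}

\begin{notation}
Let $X=\PP^k\times\PP^1$, with coordinates $z_0,\dots,z_k$ and $s=(s_0:s_1)$, and let $\pi:X\to\PP^1$ be the projection. Given $b\in S_1^V$, we view $F_v=s_0a_v+s_1b_v$ as a section of $\cO_X(1,1)$. For $\rho\in\Delta$, let $X_\rho\subset X$ be the subscheme on which $F_v=0$ for all $v\in\rho$. Thus $X_\varnothing=X$.
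\end{notation}

\begin{lemma}\label{choice-lem}
There is a tuple $b$ with the following properties.
\begin{enumerate}
\item[(a)] $H_{k+1}(\Delta,b)=0$.
\item[(b)] If $\sigma\in\Delta$ and $|\sigma|\leq k$, then the forms $(s_0a_v+s_1b_v)_{v\in\sigma}$ are linearly independent for all $s\in\PP^1$.
\item[(c)] No $k+2$ sections $F_v$, indexed by distinct vertices, have a common zero with $s_1\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\dim S_1^V$. By Corollary \ref{generic-cor}, it suffices to show that (b) and (c) fail only on sets of dimension less than $N$. Part (b) holds at $s_1=0$ because $a$ is admissible. For a fixed $s$ with $s_1\neq0$, it fails for a given $\sigma$ on a set of tuples $b$ of codimension $k+2-|\sigma|\geq2$. Letting $s$ vary gives a set of dimension at most $N-1$. Similarly, for a fixed point of $X$ with $s_1\neq0$, the vanishing of $k+2$ given sections imposes $k+2$ independent conditions on $b$, while $\dim X=k+1$.
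\end{proof}

Fix such a tuple $b$, and write $L_m=\cO_X(k+1,m)$.

\begin{lemma}\label{strata-lem}
Let $\rho\in\Delta$.
\begin{enumerate}
\item[(a)] If $|\rho|\leq k$, then $X_\rho$ is a $\PP^{k-|\rho|}$-bundle over $\PP^1$, and $H^q(X_\rho,L_m)=0$ for $q>0$ and $m\geq0$. If $|\rho|=k$, then $X_\rho\cong\PP^1$, and $L_m$ has degree $k(k+1)+m$ on this curve.
\item[(b)] If $|\rho|=k+1$, then $X_\rho$ is finite of length $k+1$. The schemes attached to distinct $(k+1)$-element faces are disjoint.
\item[(c)] If $|\rho|\geq k+2$, then $X_\rho$ is empty.
\item[(d)] If $v\notin\rho$ and $\rho\cup v\in\Delta$, then $F_v$ is a nonzerodivisor on $\cO_{X_\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $|\rho|\leq k$. By Lemma \ref{choice-lem}(b), the sections $F_v$ for $v\in\rho$ define a subbundle $\cO(-1)^{|\rho|}$ of $S_1\otimes\cO_{\PP^1}$. The quotient $Q$ is globally generated, with rank $k+1-|\rho|$ and degree $|\rho|$, and $X_\rho=\operatorname{Proj}\Sym Q$. The direct image of $L_m|_{X_\rho}$ is the globally generated bundle $(\Sym^{k+1}Q)(m)$, and the higher direct images vanish. This proves (a), since $Q\cong\cO(k)$ when $|\rho|=k$.

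If $|\sigma|=k$ and $\sigma\cup v$ is a face with $v\notin\sigma$, then $F_v$ restricts to a section of $\cO(k+1)$ on $X_\sigma\cong\PP^1$. Admissibility implies that this section does not vanish at $s_1=0$. Hence $X_{\sigma\cup v}$ has length $k+1$ and lies in the locus $s_1\neq0$. Parts (b) and (c) now follow from Lemma \ref{choice-lem}(c).

For (d), if $|\rho|\leq k$ then $X_\rho$ is integral, and by admissibility $F_v$ is not identically zero on its fiber over $s_1=0$. If $|\rho|\geq k+1$ then $F_v$ has no zeros on $X_\rho$, by (c).
\end{proof}

\subsection{Duality}

Define a chain complex $\cC$ and a cochain complex $\cD$ of sheaves on $X$ by
\[ \cC_j=\bigoplus_{\sigma\in\Delta,\ |\sigma|=j}\cO_X(-j,-j)\cdot[\sigma]
\qquad\text{and}\qquad
\cD^p=\bigoplus_{\rho\in\Delta,\ |\rho|=p}\cO_{X_\rho}.\]
The differential of $\cC$ sends $[\sigma]$ to $\sum_{v\in\sigma}F_v[\sigma\setminus v]$. The differential of $\cD$ is the sum of the restriction maps, so that $\cD$ resembles the complexes used in the theory of splines \cite{Bil}. We write $\HH^p$ for hypercohomology and put $\HH_j=\HH^{-j}$ for chain complexes. The following lemma is a version of Poincar\'e duality, and its proof uses Zeeman's double complex \cite{Zee}.

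\begin{lemma}\label{dual-lem}
For all $j$ and $m$ we have $\HH_j(X,\cC\otimes L_m)\cong\HH^{2k-j}(X,\cD\otimes L_m)$.
\end{lemma}

\begin{proof}
Let $\cE$ be the direct sum of one copy of $\cO_{X_\rho}$ for each pair of faces $\rho\subset\sigma$, placed in homological degree $|\sigma|-|\rho|$. Let $\partial'$ be the sum of the identity maps from $(\rho,\sigma)$ to $(\rho,\sigma\setminus v)$, and let $\partial''$ be the sum of the restriction maps from $(\rho,\sigma)$ to $(\rho\cup v,\sigma)$. In both sums $v$ runs over $\sigma\setminus\rho$. These maps commute and square to zero, so $\cE$ is a finite double complex.

For fixed $\sigma$, let $M(\sigma)=\bigoplus_{\rho\subset\sigma}\cO_{X_\rho}$ with the differential $\partial''$. If $v\in\sigma$ then $M(\sigma)$ is, up to a shift, the cone of the surjection $M(\sigma\setminus v)\to M(\sigma\setminus v)|_{X_v}$. By Lemma \ref{strata-lem}(d), the kernel of this surjection is a copy of $M(\sigma\setminus v)(-1,-1)$, embedded by $F_v$. It follows by induction that $M(\sigma)$ has cohomology only at $\rho=\varnothing$, where it is the ideal sheaf of $\prod_{v\in\sigma}F_v$. These ideal sheaves form a subcomplex of $\cE$ isomorphic to $\cC$, whose inclusion is therefore a quasi-isomorphism.

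For fixed $\rho$, the terms of $\cE$ with the differential $\partial'$ form the augmented chain complex of $\lk\rho$ tensored with $\cO_{X_\rho}$. As $\Delta$ is a homology sphere, this complex has homology only at $|\sigma|=2k$, where it is the copy of $\cO_{X_\rho}$ spanned by the sum of the facets containing $\rho$. These copies form a subcomplex of $\cE$ isomorphic to $\cD$, with $\cD^p$ in homological degree $2k-p$. Its inclusion is also a quasi-isomorphism. Tensoring with $L_m$ completes the proof.
\end{proof}

\subsection{Bounding the homology}\label{bound-sect}

Set $m_0=k^2(k+1)-1$.

\begin{lemma}\label{surj-lem}
If $m\geq m_0$, then the restriction map
\[ \bigoplus_{\sigma\in\Delta,\ |\sigma|=k}H^0(X_\sigma,L_m)\longrightarrow\bigoplus_{\rho\in\Delta,\ |\rho|=k+1}H^0(X_\rho,L_m)\]
is surjective.
\end{lemma}

\begin{proof}
Suppose that a nonzero functional $(w_\rho)$ on the target annihilates the image, and let $Y$ be the set of faces $\rho$ with $w_\rho\neq0$. By Corollary \ref{degree-cor}, there is a $k$-element face $\sigma$ lying in exactly $r$ members $\rho_1,\dots,\rho_r$ of $Y$, where $1\leq r\leq k(k+1)$. By Lemma \ref{strata-lem}, the schemes $X_{\rho_i}$ are disjoint subschemes of $X_\sigma\cong\PP^1$ of total length at most $k(k+1)^2$. The degree of $L_m$ on $X_\sigma$ is
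\[ k(k+1)+m\ \geq\ k(k+1)^2-1.\]
Thus $H^0(X_\sigma,L_m)$ maps onto $\bigoplus_iH^0(X_{\rho_i},L_m)$. The functional $(w_{\rho_1},\dots,w_{\rho_r})$ annihilates the image of this map, so it is zero. This contradicts the definition of $Y$.
\end{proof}

We can now bound the homology at $a$.

\begin{theorem}\label{corank-thm}
Let $\Delta$ be a homology $(2k-1)$-sphere and let $a$ be an admissible tuple. Then $H_j(\Delta,a)=0$ for $j\notin\{k,k+1\}$, and there is an integer $q$ with
\[ \dim H_k(\Delta,a)=g_k+q,\qquad \dim H_{k+1}(\Delta,a)=q,\qquad\text{and}\qquad 0\leq q\leq k^2(k+1)\,g_k.\]
\end{theorem}

\begin{proof}
Let $m\geq m_0$. By Lemma \ref{strata-lem}, the terms of $\cD\otimes L_m$ have no higher cohomology and vanish in degrees greater than $k+1$. The hypercohomology of $\cD\otimes L_m$ is therefore computed by global sections, and by Lemma \ref{surj-lem} it vanishes in all degrees $p\geq k+1$. Lemma \ref{dual-lem} gives
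\begin{equation}\label{van-eq}
\HH_j(X,\cC\otimes L_m)=0\qquad\text{for $j\leq k-1$ and $m\geq m_0$.}
\end{equation}

We now push forward to $\PP^1$. On each fiber of $\pi$, the sheaf $\cC_j\otimes L_0$ is a sum of line bundles of degree $k+1-j$. Since $j\leq2k$, this degree is greater than $-k-1$, so there are no higher direct images. Hence $\HH_j(X,\cC\otimes L_m)=\HH_j(\PP^1,\cK(m))$, where $\cK=\pi_*(\cC\otimes L_0)$. The terms of this complex are the vector bundles $\cK_j=C_j\otimes\cO_{\PP^1}(-j)$, and its fiber at $s$ is $C(\Delta,s_0a+s_1b)$.

Write $\cH_j$ for the homology sheaves of $\cK$. Because $\PP^1$ is a curve, there are exact sequences
\[ 0\to H^1(\PP^1,\cH_{j+1}(m))\to\HH_j(\PP^1,\cK(m))\to H^0(\PP^1,\cH_j(m))\to0.\]
Taking $m$ large in \eqref{van-eq} shows that $\cH_j=0$ for $j\leq k-1$. Taking $j=k-1$ and $m=m_0$ shows that $H^1(\PP^1,\cH_k(m_0))=0$. The sheaf $\cH_{k+1}$ is a subsheaf of a vector bundle and has rank zero by Lemma \ref{choice-lem}(a), so it also vanishes. Thus $\cH=\cH_k$ is the only homology sheaf of $\cK$. By Lemma \ref{euler-lem}, it has rank $g_k$, and
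\[ \dim H^0(\PP^1,\cH(m_0))=\chi(\cH(m_0))=(-1)^k\sum_j(-1)^j(m_0-j+1)\dim C_j=(m_0+1)\,g_k.\]

The stalk of $\cH$ at $s=(1:0)$ is the direct sum of a free module of rank $g_k$ and some number $q$ of nonzero cyclic torsion modules. By the universal coefficient theorem over the local ring of this point, the fiber $C(\Delta,a)$ has homology of dimension $g_k+q$ in degree $k$, of dimension $q$ in degree $k+1$, and zero in all other degrees. Finally, the torsion subsheaf of $\cH(m_0)$ has length at least $q$, and its global sections inject into $H^0(\PP^1,\cH(m_0))$. Hence $q\leq(m_0+1)g_k$.
\end{proof}

\begin{remark}
The last part of this proof gives $q\leq(m+1)g_k$ for any $m\geq0$ at which the map in Lemma \ref{surj-lem} is surjective. Suppose that this map is surjective at $m=k-1$ for the symmetric tuple $a$ used in the next section. The argument there would then give $(2k+1)g_k\geq\binom{2k+1}{k}$, which is exactly Property B in the middle degree. We do not know whether this surjectivity holds. No smaller value of $m$ can work in general, since for the cross-polytope Lemma \ref{smith-lem} forces $q\geq kg_k$.
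\end{remark}

\section{Computations for spheres with an involution}\label{inv-sect}

Let $\Delta$ be a homology $(2k-1)$-sphere with a simplicial involution $*$ that does not interchange the endpoints of any edge. A face preserved by $*$ is then fixed pointwise, and such faces form a subcomplex $\Delta^*$. Choose elements $t_v\in\kk$ such that $t_v=t_w$ if and only if $w\in\{v,v^*\}$, and set $a_v=\gamma(t_v)$. No face contains two vertices from the same orbit, so $a$ is admissible.

The faces of $\Delta^*$ span a subcomplex $C(\Delta^*,a)$ of $C(\Delta,a)$, whose homology we denote by $H_j(\Delta^*,a)$. The following lemma is the usual Smith inequality (see \cite[Chapter III]{Bre}) for these complexes. It takes the place of the trace computation in \cite{St87}.

\begin{lemma}\label{smith-lem}
One has $\sum_j\dim H_j(\Delta,a)\geq\sum_j\dim H_j(\Delta^*,a)$.
\end{lemma}

\begin{proof}
Since $a_v=a_{v^*}$, the rule $p\cdot[\sigma]\mapsto p\cdot[\sigma^*]$ is an involution of the complex $C=C(\Delta,a)$. Let $\nu$ be the sum of this involution and the identity. The kernel of $\nu$ is the direct sum of the subcomplexes $\nu C$ and $C(\Delta^*,a)$, so we have an exact sequence
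\[ 0\to\nu C\oplus C(\Delta^*,a)\to C\xrightarrow{\ \nu\ }\nu C\to0.\]
The long exact sequence in homology gives
\[ \dim H_j(\nu C)+\dim H_j(\Delta^*,a)\leq\dim H_{j+1}(\nu C)+\dim H_j(\Delta,a).\]
Summing over all integers $j$ proves the lemma.
\end{proof}

Theorem \ref{corank-thm} bounds the left side of Lemma \ref{smith-lem} by $(2k^2(k+1)+1)g_k$. We have therefore proved the following.

\begin{theorem}\label{inv-thm}
With $\Delta$, $*$, and $a$ as above,
\[ g_k(\Delta)\ \geq\ \frac{1}{2k^2(k+1)+1}\sum_j\dim H_j(\Delta^*,a).\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main-thm}]
If $\Delta$ is centrally symmetric then $\Delta^*=\{\varnothing\}$. The complex $C(\Delta^*,a)$ is then the single space $S_{k+1}$, whose dimension is $\binom{2k+1}{k}=(2k+1)\Cat_k$. This gives the first inequality. The second holds because $(2k+1)k(k+1)\geq2k^2(k+1)+1$.
\end{proof}

Allowing fixed faces in Theorem \ref{inv-thm} lets one move any degree to the middle. We close with the resulting bound, which shows that Property B holds in all degrees up to a factor polynomial in $d$.

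\begin{corollary}
Let $\Gamma$ be a centrally symmetric homology $(d-1)$-sphere. If $1\leq i\leq d/2$ and $k=d-i$, then
\[ g_i(\Gamma)\ \geq\ \frac{1}{2k^2(k+1)+1}\binom{d+1}{i}.\]
\end{corollary}

\begin{proof}
The case $d=2i$ is Theorem \ref{main-thm}, so assume that $e=d-2i$ is positive. Let $\Delta$ be the join of $\Gamma$ with the boundary of an $e$-simplex, and extend the involution so that it fixes the $e+1$ new vertices. Then $\Delta$ is a homology $(2k-1)$-sphere whose $h$-polynomial is that of $\Gamma$ times $1+t+\dots+t^e$. Hence
\[ g_k(\Delta)=h_k(\Gamma)-h_{k-e-1}(\Gamma)=h_{d-i}(\Gamma)-h_{i-1}(\Gamma)=g_i(\Gamma).\]
The complex $C(\Delta^*,a)$ is the degree $k+1$ part of the Koszul complex of $e+1$ independent linear forms in $S$, with its last term $S_{k-e}=S_i$ removed. Its homology in degree $e$ is therefore $S_i$, which has dimension $\binom di$. Its homology in degree zero is the degree $k+1$ part of a polynomial ring in $k-e=i$ variables, which has dimension $\binom{d}{i-1}$. These dimensions add up to $\binom{d+1}{i}$, so the result follows from Theorem \ref{inv-thm}.
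\end{proof}

\end{document}
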